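\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prelemma}[thm]{Pre-Lemma}
\theoremstyle{definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}
\title{Cohomology of extraspecial groups at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 20J06; Secondary: 20D15, 55R40, 13D02}

\begin{abstract}
Quillen computed the cohomology of the extraspecial $2$-groups. We solve the
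corresponding additive problem at odd primes in a range of degrees, for groups
of arbitrary rank. For the central products of $p^{1+2n}_+$ with a circle or
with $\Z/p^m$, $m\geq2$, we find the Poincar\'e series below degree $2p^2$ for
every odd $p$, and below degree $2p^3-2p^2$ when $p>2n$. For $p^{1+2n}_+$ itself
we find it below degree $2p^2$ when $p>n$. We also give generators for the
kernel of inflation in these ranges.
\end{abstract}

\maketitle

\section{Introduction and statement of the two theorems}

Homology decompositions express the mod $p$ cohomology of a finite group through
that of its local subgroups. Grodal and Smith \cite{GS} settled which of the
standard decompositions are sharp, and so yield actual formulas. To evaluate
such a formula one still needs the cohomology of certain $p$-groups. The
extraspecial groups are the basic case. They occur as the normal $p$-subgroups
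of many centralizers in simple groups, and they supply several of the
counterexamples in \cite{GS}. Their cohomology was found by Quillen \cite{Q} for
$p=2$, and by Lewis \cite{Lew} and Leary \cite{Lea} for order $p^3$. For odd $p$
and general rank the problem is open; see the survey \cite{BC}.

In this paper we compute these cohomology groups, for all ranks, through a range
of degrees which is quadratic or cubic in $p$. We do not obtain all degrees, nor
the ring structure. Our method is to find every boundary in the spectral
sequence of a central extension. Four lemmas in Section~\ref{sec:lemmas} reduce
this to commutative algebra on the lines and planes of a symplectic space.

\medskip

Throughout, $p$ is odd, $n\geq3$, and cohomology has coefficients in $\F=\F_p$.
Let $G=p^{1+2n}_+$ be extraspecial of exponent $p$, let $V=G/Z(G)$, and let
$\tG=S^1\circ G$ be the central product with a circle. Write
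$$\Omega=H^*(V)=S\otimes\Lambda ,$$
where $\Lambda$ is exterior on classes $x_a,x_a'$ ($1\leq a\leq n$) and $S$ is
polynomial on their Bocksteins $y_a,y_a'$. The extension class of $G$ is
$\omega=\sum x_ax_a'$. Let $\nu,\mu,\lambda$ be its divided powers of orders
$n,n-1,n-2$, that is, the corresponding elementary symmetric functions of the
$x_ax_a'$. Put
$$\theta_j=\sum_a\bigl(y_a^{p^j}x_a'-(y_a')^{p^j}x_a\bigr),\qquad
  \zeta_j=\beta\theta_j=\sum_a\bigl(y_a^{p^j}y_a'-(y_a')^{p^j}y_a\bigr),$$
and denote the $a$th summands by $\theta_{j,a}$ and $\zeta_{j,a}$. The quotient
$D_a=\zeta_{2,a}/\zeta_{1,a}$ is a Dickson invariant of $y_a,y_a'$. We set
$$\psi_k=\lambda\sum_aD_a^k\,\theta_{0,a},\qquad
  \fs=(\theta_0,\theta_1,\theta_2,\zeta_1,\zeta_2),\qquad
  \fa=\fs+(\psi_1,\dots,\psi_{n-1}).$$

The Serre spectral sequence of $BS^1\to B\tG\to BV$ has $E_2=\Omega[u]$ with
$|u|=2$. We call $\Omega u^i$ \emph{row $i$}. Let $\fb_i\subseteq\Omega$ be the
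ideal such that $\fb_iu^i$ is the group of all eventual boundaries in row $i$.
Thus $\fb_0$ is the kernel of inflation. Writing $P(-)$ for Poincar\'e series,
and pairing each boundary with its source, we have
$$P\bigl(H^*(B\tG)\bigr)=\sum_{i\geq0}t^{2i}
 \Bigl((1+t^{-1})\,P(\Omega/\fb_i)-t^{-1}(1-t)^{-2n}\Bigr).\eqno(\star)$$
Our first theorem evaluates the right-hand side. The rational functions in it
are defined after the statement.

\begin{thm}\label{thm:main}
Let $d=2p^3-2p^2$ if $p>2n$, and let $d=2p^2$ otherwise. Let $i_0$ and $i_1$ be
the units digit and the next digit of $i$ in base $p$. Then in total degrees at
most $d$, the boundaries $\fb_iu^i$ are given by the following table:
$$\begin{array}{l|l|c}
\mbox{row}&\fb_i&P(\Omega/\fb_i)\\ \hline\hline
i_0=p-1&0&P_0\\
0<i_0<p-1&(\theta_0)&P_1\\
i_0=0,\ i_1=p-1&(\theta_0,\zeta_1,\theta_1\mu)&P_2\\
i_0=0,\ 0<i_1<p-1&(\theta_0,\theta_1,\zeta_1)&P_3\\
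i_0=i_1=0&\fa&P_4
\end{array}$$
Hence $(\star)$ gives the Poincar\'e series of $B\tG$ modulo $t^d$. For
$m\geq2$, the Poincar\'e series of $\Z/p^m\circ G$ is $1+t$ times that of $B\tG$.
\end{thm}

\emph{Notation for the series:} Put $[m]=(1-t^{2m})/(1-t^2)$ and
$\gamma=t^{2p^2-2p}$. Let $F_{j,i}$ be the coefficient of $X^i$ in
$$(1+Xt)^{2n}(1-t^2)^{-2n}\prod_{l=0}^{j-1}(1+Xt^{2p^l+1})^{-1}.$$
Further let
$$L=\frac{[p]^{2n}-1}{1-t^{2p-2}},\qquad
  M=\frac1{1-\gamma}\left(\frac{[p^2]^{2n}-1}{1-t^{2p^2-2}}-L\right),$$
$$N=\frac{[p^2]^{2n}-\gamma^n[p]^{2n}}{(1-\gamma)(1-t^{2p^2+2p})},\qquad
  T=t^{2n}+t^{2n-2}+(t^{2n-2}+t^{2n-3})L .$$
Then
\begin{align*}
P_0&=(1-t)^{-2n},\\
P_1&=(P_0+t^{2n+3})/(1+t^3),\\
P_2&=P_1-t^{2p-1}(P_0-P_1+t^{2n}),\\
P_3&=(P_2+t^{2p+1}T)/(1+t^{2p+1}),\\
P_4&=T+(1-t^{2p+2})(1-t^{2p^2+2})\sum_{i=0}^{2n-3}F_{3,i}+t^{2n-1}(1+L+M-N)\\
   &\qquad+t^{2n-2p-4}M+t^{2n-2}(\gamma+\dots+\gamma^{n-1}-N).
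\end{align*}

\medskip

Combining Theorem~\ref{thm:main} with a Gysin sequence, we obtain the
cohomology of the extraspecial group itself.

\begin{thm}\label{thm:finite}
Suppose $p>n$. Below degree $2p^2$, the kernel of $H^*(V)\to H^*(G)$ is the ideal
$(\omega,\theta_0,\theta_1,\zeta_1)$. The quotient by this ideal has series
$$P_5=(1-t^{2p+2})\sum_{i=0}^{n-1}(F_{2,i}-t^2F_{2,i-2})+F_{2,n}-t^2F_{2,n-2},$$
and modulo $t^{2p^2}$ we have
$$P\bigl(H^*(G)\bigr)\equiv(1+t)P\bigl(H^*(B\tG)\bigr)
 -(1+t^{-1})\Bigl(P_4-P_5+\sum_{a=1}^{p-2}t^{2n+2pa}\Bigr).$$
\end{thm}

In Quillen's calculation the kernel of inflation is generated by Steenrod
operations on the extension class. For $\tG$, in our range, these operations
give only $\fs$. Theorem~\ref{thm:main} says that the missing relations are
$\psi_1,\dots,\psi_{n-1}$. We discuss earlier work on this spectral sequence in
Remark~\ref{rem:history}.

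\section{Four lemmas and a pre-lemma}\label{sec:lemmas}

We first fix notation. Superscripts on quotients of $\Omega$ refer to exterior
degree, so $\Omega^i=S\otimes\Lambda^i$. The \emph{polynomial degree} of $y_a$ is
$1$. Let $\fm\subset S$ be generated by the variables, and $\fm^{[q]}$ by their
$q$th powers. For an ideal $I$ of $S$, ``$I$-torsion'' means killed by a power of
$I$. Lines and planes are $\F$-subspaces of $V$, viewed also as subvarieties of
$V\otimes\overline\F$. We put $f_k=\sum_aD_a^k\zeta_{1,a}$, so that
$f_0=\zeta_1$ and $f_1=\zeta_2$.

Define $\langle v,w\rangle\in S$ for $v,w\in\Omega^1$ by
$vw\mu=\langle v,w\rangle\nu$. A check on basis elements gives
$$vv'v''\lambda=(\langle v,v'\rangle v''+\langle v',v''\rangle v
 +\langle v'',v\rangle v')\mu .$$
Also $\langle\theta_j,\theta_0\rangle=\zeta_j$ and
$\langle\theta_2,\theta_1\rangle=\zeta_1^p$. It follows that
$$\begin{array}{ll}
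\theta_0\theta_1\mu=-\zeta_1\nu,&
\theta_0\theta_1\theta_2\lambda\in(\zeta_1,\zeta_2),\\[3pt]
\theta_0\theta_1\psi_k\equiv f_k\theta_0\mu\pmod{\zeta_1},\quad&
\theta_0\theta_1\theta_2\psi_k=(f_k\zeta_2-f_{k+1}\zeta_1)\nu .
\end{array}\eqno(\dagger)$$
Note too that $\theta_0\mu\,\Omega^1=\fm\nu$.

\begin{rec}\label{rec:kudo}
The fibration $B\tG\to BV$ is classified by the integral Bockstein of $\omega$,
so $d_3u=\pm\theta_0$. Kudo's theorem \cite{K} states the following. If a fibre
class $v$ of degree $2q$ transgresses to $w$, then $v^p$ transgresses to
$\mathcal P^qw$, and $wv^{p-1}$ survives to $E_{2q(p-1)+1}$, where it maps to
$-\beta\mathcal P^qw$. So up to sign $u^{p^j}$ transgresses to $\theta_j$, and
$\theta_ju^{p^j(p-1)}$ maps to $\zeta_{j+1}$. In particular, multiplication by
$u^{p^j}$ is a periodicity of the rows of $E_r$ for $r\leq2p^j+1$, and it
commutes with $d_r$ for $r\leq2p^j$.
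\end{rec}

\begin{rec}\label{rec:saito}
For $j=1,2,3$ let $I_j\subset S$ be generated by the coefficients of
$\theta_0\cdots\theta_{j-1}$. Then $I_1=\fm$, and we write $I=I_2$ and $J=I_3$.
These coefficients are $j\times j$ Moore determinants. Each is the product of the
nonzero $\F$-linear forms in its variables, taken up to scalars. So $I_j$ cuts
out the union of the $(j-1)$-dimensional subspaces of $V$, and is generically
reduced. Its height is $2n-j+1$, the largest possible for these maximal minors.
Hence $S/I_j$ is Cohen--Macaulay \cite{EN}, and therefore reduced.

The projective hypersurface $\zeta_1=0$ is smooth, so $\zeta_1$ is irreducible.
It does not divide $\zeta_2$, since the two gradients are proportional only
where $I$ vanishes.

Saito's division lemma \cite{Sa} says that if $\alpha\in\Omega^i$ is killed by
$\theta_0\cdots\theta_{j-1}$ and $i<\operatorname{grade}I_j$, then
$\alpha\in(\theta_0,\dots,\theta_{j-1})$. For
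$\Omega_j=\Omega/(\theta_0,\dots,\theta_{j-1})$ it has these consequences.
\begin{itemize}
\item[(a)] For $i\leq2n-j$, multiplication by $\theta_0\cdots\theta_{j-1}$
embeds $\Omega_j^i$ in $\Omega^{i+j}$. For $i=2n-j$ the image is $I_j\nu$.
\item[(b)] For $i\leq2n-j+1$ the sequence
$0\to\Omega_j^{i-1}\xrightarrow{\theta_{j-1}}\Omega_{j-1}^i\to\Omega_j^i\to0$
is exact. So $\Omega_j^i$ has series $F_{j,i}$, and projective dimension at
most $i$ over $S$.
\item[(c)] For $i<2n-j$ the cokernel in (a) is filtered by the torsion-free
modules $\Omega_j^{i+1},\dots,\Omega_1^{i+j}$. So $\Omega_j^i/\zeta_1$ embeds in
a free $S/\zeta_1$-module, and $\zeta_1,\zeta_2$ is a regular sequence on
$\Omega_j^i$.
\end{itemize}

On the union of the lines there is a function $\Delta$ with $\Delta y=y^p$ for
every $\F$-linear form $y$. It acts injectively on $\fm/I$, with cokernel
$\fm/\fm^{[p]}$. Thus $P(\fm/I)=L$.
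\end{rec}

Let $\cT$ be the ideal generated by $\mu$ and $\nu$ in
$\Omega/(\theta_0,\theta_1,\zeta_1)$, and put
$A=\Omega/(\theta_0,\zeta_1,\theta_1\mu,\nu)$.

\begin{lemma}\label{lem:lines}
Multiplication by $\theta_0$ embeds $A$ in $\Omega/\zeta_1$. The homology of
$\theta_1$ on $\Omega/(\theta_0,\zeta_1,\theta_1\mu)=A\oplus\F\nu$ is $\cT$,
and $\cT$ is the $I$-torsion submodule of $\Omega/(\theta_0,\theta_1,\zeta_1)$.
Its parts in exterior degrees $2n-2$, $2n-1$, $2n$ are $S/I$, $\fm/I$, $\F$.
Moreover $P(\cT)=T$, and $P_1,P_2,P_3$ are the series of the quotients in
Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The kernel of $\theta_0$ on $\Omega$ is $K=\theta_0\Omega+\F\nu$. By $(\dagger)$,
multiplication by $\theta_0$ identifies $A$ with $\theta_0\Omega/\zeta_1K$. This
lies in $\Omega/\zeta_1$ because $\Omega/K$ is torsion-free.

By \ref{rec:saito}, the complexes $(\theta_0\Omega,\theta_1)$ and $(K,\theta_1)$
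have homology only at the top, namely $\fm/I$ and $S/I$. Since $\zeta_1\in I$,
the homology of $(A,\theta_1)$ is $S/I$ in exterior degree $2n-2$ and $\fm/I$ in
exterior degree $2n-1$. The first is generated by $\mu$, by $(\dagger)$. The
second is a quotient of $\Omega^{2n-1}=\Omega^1\mu$, and the identification with
$\fm/I$ sends $\alpha\mu$ to $\pm\beta\alpha$.

Finally $\theta_1$ embeds the quotient of $\Omega/(\theta_0,\theta_1,\zeta_1)$ by
$\cT$ in $A$, which has no $I$-torsion. The series are read off from these exact
sequences.
\end{proof}

Next we need ways of telling whether a class is hit. For an isotropic subspace
$W\leq V$, choose a basis of a complement to $W$ in $W^\perp$. This gives a
homomorphism $\pi_W=W\times\Z^{2n-2\dim W}\to V$, and hence a map
$\rho_W:\Omega\to H^*(\pi_W)$.

\begin{lemma}\label{lem:detect}
Each $\rho_W$ kills each $\fb_i$. The $\rho_W$ with $\dim W\leq1$ kill $\fa$, and
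are jointly injective on $\cT$.
\end{lemma}

\begin{proof}
The class $\rho_W(\omega)$ comes from the free abelian factor, so it is
integral. The fibration therefore becomes trivial over $B\pi_W$. Naturality
gives the first claim, and $\rho_W$ kills the $\theta_j$ and $\zeta_j$.

The map $\rho_0$ kills $\fm$ but not $\nu$. On a line $W$ with coordinate $y$,
either $\theta_{0,a}$ vanishes or $D_a=y^{p^2-p}$. So $\rho_W(\psi_k)$ is a
multiple of $\rho_W(\theta_0)=0$. Also $\rho_W(\alpha\mu)$ is $\alpha|_W$ times
the top class of $\Z^{2n-2}$. As $I$ is the ideal of the union of the lines,
injectivity follows from the description of $\cT$ just given.
\end{proof}

Let $C$ denote the cochains on the free $V$-space $E\tG/S^1\simeq BS^1$. Our
spectral sequence is the hypercohomology spectral sequence for $H^*(V;C)$. We
write $\tau$ for the canonical truncations.

\begin{lemma}\label{lem:shift}
Let $i=bp^2$ with $0\leq b<p$. Then $\fb_iu^i=\fb_0u^i$ in total degrees at most
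$2p^3$.
\end{lemma}

\begin{proof}
Since $S^1$ is central, $BS^1$ acts $V$-equivariantly on $E\tG/S^1$. The slant
product with a cycle dual to $u^i$ is a map $C\to C[-2i]$, which sends $u^l$ to
$\binom liu^{l-i}$. These coefficients are nonzero for $i\leq l<p^3$. So
$\tau^{\geq2i}C\to C[-2i]$ is a cohomology isomorphism below degree $2p^3$. It
remains to note that $\fb_iu^i$ is the kernel of
$\Omega u^i\to H^*(V;\tau^{\geq2i}C)$, and that in the stated degrees this kernel
depends only on the rows below $p^3$.
\end{proof}

To get past degree $2p^2$ we must understand $\zeta_1$ and $\zeta_2$ on the ring
$Y=S/J$ of the union of the planes. We first adjoin the Dickson invariants of a
plane. Let $c$ and $e$ have polynomial degrees $p^2-p$ and $p^2-1$, and set
$$\cA=S[c,e]/(y^{p^2}-cy^p+ey),$$
where $y$ runs over the $2n$ variables. Write $z=\zeta_1$ and
$\cN=\cA/\Ann(z)\cong z\cA$. Let $\cN_k$ be the $S$-span of $1,c,\dots,c^k$ in
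$\cN$.

\begin{prelemma}\label{pre:planes}\
\begin{enumerate}
\item The rings $\cA$ and $\cA/z$ are reduced, $Y\subset\cA$, and $f_k=c^kz$ in
$\cA$. Also $P(I/J)=M$ and $P(\cN)=N$.
\item We have $\cN=\cN_{n-1}$, and $\cN_k/\cN_{k-1}\cong S/\fm^{[p]}$ for
$1\leq k\leq n-1$.
\item The annihilator of $z$ in $Y$ is generated in polynomial degree $p^2+p$.
\end{enumerate}
\end{prelemma}

\begin{proof}
The ring $\cA$ is free and generically \'etale over $\F[c,e]$, so it is reduced.
It maps to the coordinate ring of every plane, and $J$ maps to zero in it. So
$Y\subset\cA$. For a minor $m=y^py'-y(y')^p$, the relations give
$$cm=y^{p^2}y'-y(y')^{p^2},\qquad em=m^p .$$
Hence $I\cA=I/J$ and $f_k=c^kz$. It also follows that $z$ is killed by
$$\eta=e-z^{p-1}\qquad\mbox{and}\qquad\chi=\prod_a(c-D_a).$$
Moreover $\cA/I\cA\cong\F[c,e]\oplus(\fm/I)[c]$, where $e$ acts on the second
summand as $\Delta(c-\Delta^p)$. This gives $P(I/J)=M$, and shows that $e$ is
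injective on $\cA/I\cA$.

We now find the Jordan type of $z$ on $\cA/(c,e)=S/\fm^{[p^2]}$. Consider first
a single pair $y,y'$, with invariants $z$ and $D$. Here
$y^{p^2}=Dy^p-z^{p-1}y$, and likewise for $y'$. These equations express one
regular sequence in terms of the regular sequence $D,z^{p-1}$, with determinant
$\pm z$. By \cite[2.3.10]{BH}, the annihilator of this determinant modulo the
first sequence is generated by the second. So the image of $z$ is isomorphic to
$\F[y,y']/(D,z^{p-1})$, which is free over $\F[z]/z^{p-1}$.

All Jordan blocks therefore have size $p$ or $1$. Those of size $1$ can be chosen
inside the ideal $(D)$, and their series is
$$[p^2]^2-(1-\gamma)(1-t^{2p^2+2p})(1-t^2)^{-2}=\gamma[p]^2 .$$
Take the tensor product over the $n$ pairs, viewing $\F[z]/z^p$ as a Hopf algebra
with $z$ primitive. We find that $S/\fm^{[p^2]}$ is the sum of a free module and
a trivial module. The latter has series $\gamma^n[p]^{2n}$ and lies in
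$(\prod D_a)$.

So $\cA/z$ needs $p^{2n}+(p^{4n}-p^{2n})/p$ generators over $\F[c,e]$. The
geometric generic fibre of $\cA$ is the set $V\times V$, and $z$ vanishes
exactly at the orthogonal pairs. There are just as many of these. Hence $\cA/z$
is free over $\F[c,e]$, and so is reduced. It follows that $z\cA$ and $\Ann(z)$
are free as well, and reduce modulo $(c,e)$ to the image and kernel of $z$. This
gives $P(\cN)=N$, proving (1). By Nakayama's lemma it also gives
$\Ann(z)=(\eta,\chi)$.

For (2), note that $\chi$ is monic of degree $n$ in $c$, so $\cN=\cN_{n-1}$. The
relation $cy^p=y^{p^2}+z^{p-1}y$ shows that $\fm^{[p]}$ kills $\cN_k/\cN_{k-1}$.
Conversely $\cN/\fm^{[p]}\cN=(S/\fm^{[p]})[c]/(\chi)$ is free on
$1,\dots,c^{n-1}$.

For (3), consider the map
$$\Ann(z)/\eta\cA\longrightarrow\cA/(\eta,\fm^{[p]})=(S/\fm^{[p]})[c].$$
Its source is killed by $e$, and is generated over $\F[c]$ by lifts of the
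trivial blocks. Its image $(\chi)$ has series $\gamma^n[p]^{2n}/(1-\gamma)$. So
the map is injective. Now let $g\in Y$ be killed by $z$. Every line lies in a
non-isotropic plane, so $g\in I/J$. As $I\subset\fm^{[p]}$, we get $g=\eta h$
with $h\in\cA$. Then $eh\in I\cA$, and so $h\in I\cA=I/J$. Thus the elements
$\eta m$, for $m$ a minor, generate the annihilator.
\end{proof}

Put $Q_0=\Omega/(\fs,\mu,\nu)$ and $Q=\Omega/(\fa,\mu,\nu)$.

\begin{lemma}\label{lem:Q}\
\begin{enumerate}
\item There is a submodule $\Phi\subset Q^{2n-2}$, with one basis element in
each polynomial degree $k(p^2-p)$ for $1\leq k\leq n-1$, such that all associated
primes of $Q/\Phi$ have height at most $2n-2$.
\item The preimage of $\Phi$ in $Q_0$ is finite-dimensional. Its even part lies
in exterior degree $2n-2$, and in polynomial degrees $k(p^2-p)+h$ with
$0\leq h\leq2n(p-1)$.
\item The odd part of the $J$-torsion of $Q_0$ is generated over $S$ by elements
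$\alpha\in\Omega^{2n-3}$ of polynomial degrees $0$, $p$ and $p^2$. They satisfy
$\theta_2\alpha\in(\theta_0,\theta_1,\mu,\psi_1)$.
\item We have $P(\Omega/\fa)=P_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat each exterior degree $i$; both modules vanish for $i>2n-2$. The ring
$Z=Y/z\cA$ is a subring of $\cA/z$. So it is the reduced ring of the union of the
isotropic planes.

For $i\leq2n-4$ we have $Q^i=Q_0^i=\Omega_3^i/(\zeta_1,\zeta_2)$. By
\ref{rec:saito} this has projective dimension at most $i+2$, which bounds the
heights of its associated primes. For odd $i$ it thus has no $J$-torsion.

For $i=2n-3$, multiplication by $\theta_0\theta_1\theta_2$ identifies $Q_0^i$
with $J/(\zeta_1,\zeta_2)J$. Its $J$-torsion is the kernel of the map to
$S/(\zeta_1,\zeta_2)$. This is the Koszul homology
$$H_1=\{(f,g)\in Y^2\mid f\zeta_1+g\zeta_2=0\}\,/\,Y(-\zeta_2,\zeta_1).$$
By $(\dagger)$, $\psi_k$ corresponds to $(-f_{k+1},f_k)$. If a cycle $(f,g)$ maps
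to zero in $Z^2$, then $f+cg\in z\cA\cap\Ann(z)=0$. So the kernel of
$H_1\to Z^2$ is $\sum S\psi_k\cong\cN/\cN_0$. Hence $Q^i$ is an extension of a
submodule of $S/(\zeta_1,\zeta_2)$ by a submodule of $Z^2$.

For $i=2n-2$ we multiply by $\theta_0\theta_1$. Since $I\zeta_2\subset zY$ by
\ref{pre:planes}(2), we get from $(\dagger)$
$$Q_0^i\cong I/(J+S\zeta_1),\qquad
  Q^i\cong I\Big/\Bigl(J+S\zeta_1+\sum_{k=1}^{n-1}\fm f_k\Bigr).$$
Let $\Phi$ be spanned by $f_1,\dots,f_{n-1}$. These are independent, because
$\cN/\fm\cN$ has basis $1,\dots,c^{n-1}$. Then $Q^i/\Phi\subset Z$, and the
preimage of $\Phi$ in $Q_0^i$ is a copy of $\cN/\cN_0$. This proves (1) and (2).

For (3), map a cycle $(f,g)$ to $g\in\cN_0$. The kernel consists of the pairs
killed by $z$. By \ref{pre:planes}(3) it gives generators of polynomial degrees
$p$ and $p^2$ in $\Omega^{2n-3}$. The image is
$\{g\mid cg\in\cN_0\}=\fm^{[p]}\cN_0$, which gives generators of polynomial
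degree $0$. In each case $\theta_0\theta_1\theta_2\alpha$ lies in
$(S\zeta_1+\fm\zeta_2)\nu$. The last claim follows from $(\dagger)$ and
\ref{rec:saito}(a).

For (4), Lemma~\ref{lem:detect} gives $P(\Omega/\fa)=T+P(Q)$. The first Koszul
homology of $\zeta_1,\zeta_2$ on $J$ is the second on $Y$. This is the
annihilator of $z$, which has series $P(Y)-P(\cN_0)$ up to a shift. Dividing out
$\sum S\psi_k$ removes $N-P(\cN_0)$ with the same shift. So
$$P(Q^{2n-3})=(1-t^{2p+2})(1-t^{2p^2+2})F_{3,2n-3}+t^{2n-1}(P(Y)-N),$$
where $P(Y)=1+L+M$. The lower exterior degrees give the other terms $F_{3,i}$,
and $Q^{2n-2}$ gives the last two terms of $P_4$.
\end{proof}

\section{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The series in the table were found in Lemmas~\ref{lem:lines} and~\ref{lem:Q}, so
we need only identify the boundaries. We use two facts throughout. Differentials
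are $S$-linear, so they take torsion classes to torsion classes. And by
Lemma~\ref{lem:detect}, no nonzero class in $\cT u^i$ or $\F\nu u^i$ is ever hit.

\smallskip

\emph{Differentials of length at most $2p$:}
By periodicity we may assume $i<p$. In $E_4$, row $0$ is $\Omega_1$, row $p-1$ is
$K=\theta_0\Omega+\F\nu$, and each row in between is $\F\nu$. The $\fm$-torsion
of $\Omega_1$ is $\F\nu$. So the only further differential is
$\delta=d_{2p-1}:K\to\Omega_1$.

By \ref{rec:kudo} we have $\theta_0\delta(\kappa)=\pm\zeta_1\kappa$ for
$\kappa\in\theta_0\Omega$. The same then holds for $\kappa=\nu$, since
$\fm\nu\subset\theta_0\Omega$. So $\delta$ is injective, and by $(\dagger)$ its
image is $(\zeta_1,\theta_1\mu)$.

\smallskip

\emph{Differentials of length at most $2p^2$:}
We may assume $i<p^2$. By Lemma~\ref{lem:lines}, the rows of $E_{2p+2}$ are as
follows. Row $0$ is $\Omega/(\theta_0,\theta_1,\zeta_1)$. Row $pa$ is $\cT$ for
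$1\leq a\leq p-2$. Row $p(p-1)$ is $K'\oplus\F\nu$, where $K'$ is the kernel of
$\theta_1$ on $A$. Every other row is $\F\nu$ or $0$.

The $I$-torsion of this page cannot be hit. Also $K'/\theta_1A$ is $I$-torsion,
and $\theta_1A\,u^{p(p-1)}$ survives to $E_{2p(p-1)+1}$. So the next nonzero
differential is
$$\delta'=d_{2p(p-1)+1}:K'\to\Omega/(\theta_0,\theta_1,\zeta_1).$$
As $A$ has no $I$-torsion, \ref{rec:kudo} gives
$\theta_1\delta'(\kappa)=\pm\zeta_2\kappa$ in $A$. Hence $\delta'$ is injective.
By $(\dagger)$ we have $\theta_1\psi_1=\zeta_2\mu$ in $A$. So $\delta'(\mu)$
differs from $\pm\psi_1$ by an element of $\cT$, which is zero by
Lemma~\ref{lem:detect}. The image of $\delta'$ is therefore $(\zeta_2,\psi_1)$.

Each row with $p^2\nmid i$ is now $\cT$, $\F\nu$ or $0$, and receives no more
boundaries. This proves the first four lines of the table, in all degrees.

Any remaining differential of length at most $2p^2$ takes some $\nu u^i$ to an
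$\fm$-torsion class of odd degree in row $0$. Such a class vanishes in $Q$ by
\ref{lem:Q}(1), and so lies in $\fa$ by Lemma~\ref{lem:detect}. Through degree
$2p^2$ the ideal $\fa$ is generated by $\theta_0,\theta_1,\zeta_1,\psi_1$, which
have all been hit. This proves the last line when $d=2p^2$.

Let $R$ be row $0$ of $E_{2p^2+1}$. We have seen that $R$ is a quotient of
$\Omega/(\theta_0,\theta_1,\zeta_1,\zeta_2)$ by an $I$-torsion submodule.

\smallskip

\emph{The relations $\psi_k$:}
From now on $p>2n$. By Lemma~\ref{lem:shift} it suffices to prove that
$\fb_0=\fa$ through degree $d$. For a single pair of variables, the total
Steenrod power is given by
$$\mathcal P\zeta_1=\zeta_1+\zeta_2+\zeta_1^p,\qquad
  \mathcal P\zeta_2=\zeta_2+\zeta_1^p+\zeta_3+\zeta_2^p,\qquad
  \mathcal P\theta_0=\theta_0+\theta_1 .$$
Hence $\mathcal P^iD_a=0$ for $1<i<p$, and $\mathcal P^pD_a=-D_a^2$. Since
$\mathcal P\lambda=\lambda$, the Cartan formula gives
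$\mathcal P^p\psi_k=-k\psi_{k+1}$ for $k\leq p-2$. The kernel of inflation is
closed under Steenrod operations and contains $\psi_1$. So $\fa\subseteq\fb_0$.

\smallskip

\emph{Reduction to $\Phi$:}
Let $\fk$ be the ideal of classes in row $0$ which are hit from rows
$i<p^2(p-1)$. It agrees with $\fb_0$ through degree $d$. It therefore contains
$\fa$, whose generators lie in this range.

For $1\leq b\leq p-2$, row $bp^2$ of $E_{2p^2+2}$ is the homology
$H(R,\theta_2)$. This is $J$-torsion, since off the zero set of $J$ the forms
$\theta_0,\theta_1,\theta_2$ are independent. So $\fk/\fs$ is $J$-torsion. By
Lemma~\ref{lem:detect} it embeds in $Q_0$, and $\fk/\fa$ embeds in $Q$.

We claim that $(\fk/\fs)_\fp=0$ when $\fp$ is the ideal of a plane $W$. This is
clear unless $W$ is isotropic. In that case $((\Omega_2)_\fp,\theta_2)$ is a
free resolution of the field $(S/J)_\fp$, on which $\zeta_1$ and $\zeta_2$ act
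as zero. So $H(R,\theta_2)_\fp$ has length $4$. It is the whole $\fp$-torsion of
$(\Omega/\fs)_\fp$, because $R_\fp$ has positive depth.

By $(\dagger)$ this torsion module contains the multiples of $\lambda$. The map
$\rho_W$ takes them onto a copy of $H^*(W)_\fp$, which also has length $4$. So
$\rho_W$ is injective on it, and the claim follows from Lemma~\ref{lem:detect}.

The only primes of height at most $2n-2$ which contain $J$ are those of the
planes. By \ref{lem:Q}(1) we conclude that $\fk/\fa\subseteq\Phi$.

\smallskip

\emph{Survival of $\Phi$:}
Choose a primitive root $g$ modulo $p$. There is an endomorphism of $\tG$ acting
by $g$ on $V$ and by the $g^2$th power on $S^1$. On a class of total degree $l$
and polynomial degree $w$ it acts by $g^{l-w}$. So each page is graded by the
\emph{weight} $w$ modulo $p-1$, and each differential raises the weight by $1$.

Consider a class $\xi\in E_{2p^2+2}$ of odd total degree below $d$, in a positive
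row. Its row is then divisible by $p$. If $\xi$ has column $s$ and weight $w$,
define its \emph{index} $h\in\Z/p(p-1)$ by
$$s+1\equiv2n-2+2h\pmod{2p},\qquad w+1\equiv h\pmod{p-1}.$$
A nonzero differential on $\xi$ lands in a row divisible by $p^2$. By
Lemma~\ref{lem:shift} its value is represented by a nonzero even class of
$\fk/\fs$. By \ref{lem:Q}(2), the index of $\xi$ must then be one of
$0,1,\dots,2n(p-1)$. Since $p>2n$, classes of index $-1$ are permanent cycles.

The odd part of the rows under consideration is generated over $S$ by
$\Lambda^1\mu$ and by the elements $\alpha$ of \ref{lem:Q}(3). To see this for
$H(R,\theta_2)$, recall that it lies in the $J$-torsion of $R/\theta_2R$. The
listed elements generate the odd part of that torsion. They are cycles, since
$\theta_2$ takes them into $\cT$, and hence to zero by Lemma~\ref{lem:detect}.

The generators in $\Lambda^1\mu$ have index $1$ modulo $p$. The others have index
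$1$ or $2$ modulo $p-1$. So no generator has index $0$. Multiplication by a
variable of $S$ raises the index by $1$. Every class of index $0$ is therefore a
sum of multiples of classes of index $-1$, and is a permanent cycle.

But on these pages only classes of index $0$ can hit the degrees and weights in
which $\Phi$ lives. The boundaries from earlier pages lie in $\fa$. So $\fk=\fa$
through degree $d$, which completes the table.

\smallskip

Finally $B(\Z/p^m\circ G)$ is a circle bundle over $B\tG$. Its Euler class is
$p^{m-1}$ times that of $BG$. This vanishes modulo $p$ for $m\geq2$, giving the
factor $1+t$.
\end{proof}

\begin{rem}\label{rem:history}
Enlarging the center to a circle is an idea of Kropholler and Huebschmann, which
Leary used in \cite{Lea}. Tezuka and Yagita studied the classes $\zeta_j$ in
\cite{TY83}, and the present spectral sequence, with its Kudo differentials, in
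\cite{TY94}. See \cite{Y} for the case $n=2$. We claim no novelty for the
differentials of length at most $2p+1$, nor for the use of Kudo's theorem. Minh
\cite{M} proved that these extraspecial groups have nonzero essential
cohomology. The action used in Lemma~\ref{lem:shift} is the one in Broto and
Henn's proof of Duflot's theorem \cite{BrH}. To our knowledge the new points are
the determination of all boundaries in the stated ranges for general $n$, and
the resulting series.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The mod $p$ Euler class of $BG\to B\tG$ spans the kernel of inflation in degree
$2$. So it is a nonzero multiple of $\omega$, and the Gysin sequence gives
$$P\bigl(H^*(G)\bigr)=(1+t)P\bigl(H^*(B\tG)\bigr)
  -(1+t^{-1})P\bigl(\omega H^*(B\tG)\bigr).$$
Put $H=H^*(V;\tau^{<2p^2}C)$. The map $H\to H^*(B\tG)$ is bijective below degree
$2p^2$ and injective in that degree. So we may work with $\omega H$.

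The rows $i<p^2$ of $E_{2p^2+1}$ form the associated graded module of $H$. Thus
$R\subset H$, and $U=H/R$ is $I$-torsion. Through degree $2p^2$ the series of $R$
is $P_4$. We study $\omega$ on $R$ and on $U$ in turn.

\smallskip

\emph{The module $R$:}
Let $m\leq n<p$. On the exterior algebra of a symplectic space of dimension $2m$,
the usual $\mathfrak{sl}_2$-action is semisimple, so the hard Lefschetz theorem
holds. In particular $\omega$ is injective in degrees below $m$. Also
$\overline\Omega{}^i=\Omega_2^i/\omega\Omega_2^{i-2}$ vanishes for $i>n$.

Off the lines, $\Omega_2$ is the exterior algebra of a bundle of rank $2n-2$. On
its fibres $\omega$ has rank $2n-2$ where $\zeta_1\neq0$, and rank $2n-4$ where
$\zeta_1=0$. By \ref{rec:saito}(a) and (c), the map
$\omega:\Omega_2^{i-2}\to\Omega_2^i$ is therefore injective for $i\leq n$, and
stays injective modulo $\zeta_1$ for $i<n$. So for $i\leq n$ the module
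$\overline\Omega{}^i$ has series $F_{2,i}-t^2F_{2,i-2}$ and projective dimension
at most $i$. Moreover $\zeta_1$ is regular on it for $i<n$.

On the other hand $\zeta_1$ kills $\overline\Omega{}^n$. Indeed this module is
generated by the $\alpha\in\Lambda^n$ with $\omega\alpha=0$. Applying the two
derivations $x\mapsto y$ and $x\mapsto y^p$ to that equation gives
$\zeta_1\alpha\in(\omega,\theta_0,\theta_1)$.

So $B=\Omega/(\omega,\theta_0,\theta_1,\zeta_1)$ has series $P_5$ and projective
dimension at most $n$. It has no $I$-torsion, as $I$ has height $2n-1$. Off the
lines its fibres over $S/\zeta_1$ have constant dimension, so there it is locally
free. Hence $\zeta_2$ is regular on $B$, and $B/\zeta_2$ has projective dimension
at most $n+1<2n-1$. Thus $B/\zeta_2$ has no $I$-torsion either.

It follows that $R/\omega R=B/\zeta_2$, and that the connecting map from
$\ker(\omega|U)$ to $R/\omega R$ is zero. So $R\cap\omega H=\omega R$, which
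gives the kernel of inflation. We also get
$P(\omega H)=P_4-P_5+P(\omega U)$ through degree $2p^2$.

\smallskip

\emph{The module $U$:}
For $1\leq a\leq p-2$, lift $\mu u^{pa}$ to a class $\xi_a\in U$ of weight $0$.
Here weights are defined by generalized eigenspaces. Then $\omega\xi_a$ has
leading term $n\nu u^{pa}\neq0$.

Suppose $y\omega\xi_a\neq0$ for a variable $y$. By degree, its leading term is
$f\mu u^{pa'}$, where $1\leq a'<a$ and $f$ has polynomial degree $p(a-a')+2$.
Its weight is $1$, so $a-a'\equiv-1$ modulo $p-1$. This is impossible. Hence
$\fm\omega\xi_a=0$.

The $\xi_a$ generate an $\Omega$-submodule of finite codimension in $U$, so
$\omega U$ is finite-dimensional. The leading term of any nonzero class in
$\omega U$ is therefore $\fm$-torsion, and so lies in column $2n$. Consequently
$\omega$ kills every class of $U$ whose leading term lies in column $2n-1$ or
beyond. The remaining leading terms are the $\mu u^{pa}$. So the $\omega\xi_a$
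form a basis of $\omega U$, and $P(\omega U)=\sum_{a=1}^{p-2}t^{2n+2pa}$.
\end{proof}

\begin{rem}
The bound $2p^3-2p^2$ is the fibre degree of the row which supports the third
Kudo differential. We have not analyzed its cokernel. Continuing our method
beyond degree $2p^3$ would also require an analogue of
Pre-Lemma~\ref{pre:planes} for subspaces of dimension three and higher, which we
do not have.
\end{rem}

\end{document}
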